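\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage[lite]{amsrefs}

\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\KKb}{\mathrm{KK}^{\mathrm{ban}}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\HH}{\mathrm{H}}
\newcommand*{\Cst}{\mathrm{C}^*}
\newcommand*{\Cont}{\mathrm{C}}
\newcommand*{\C}{\mathbb C}
\newcommand*{\N}{\mathbb N}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\Kk}{\mathbb K}
\newcommand*{\Bd}{\mathcal L}
\newcommand*{\Cp}{\mathcal K}
\newcommand*{\aB}{\mathfrak L}
\newcommand*{\aK}{\mathfrak K}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\ind}{\operatorname{ind}}
\newcommand*{\Hom}{\operatorname{Hom}}
\newcommand*{\Ext}{\operatorname{Ext}}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\ptp}{\mathbin{\hat\otimes}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

\numberwithin{equation}{section}
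\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Banach KK-Theory of Nuclear C*-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the canonical map from Kasparov's \(\KK(A,B)\) to
  Lafforgue's \(\KKb(A,B)\) is an isomorphism if~\(A\) is a separable
  nuclear \(\Cst\)-algebra that satisfies the Universal Coefficient
  Theorem.  Hence Fredholm modules on arbitrary Banach spaces compute
  the \(\K\)-homology of a compact metrisable space.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Kasparov's bivariant \(\K\)-theory~\cite{Kasparov} is built from
Fredholm operators on Hilbert modules.  Lafforgue~\cite{Lafforgue}
replaces Hilbert modules by pairs of Banach modules and gets a
theory~\(\KKb\) for Banach algebras.  The additional homotopies in its
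equivariant version allow him to prove the Baum--Connes conjecture for
some groups with property~(T) (see~\cite{Lafforgue:ICM}).  Since
Hilbert modules are Banach pairs, there is a canonical map
\begin{equation}
  \label{eq:comparison}
  \KK(A,B)\to\KKb(A,B)
\end{equation}
for \(\Cst\)-algebras \(A\) and~\(B\).  The comparison problem asks
when this map is bijective, that is, when Banach modules give neither
new classes nor new relations.

Lafforgue settles the case \(A=\C\) by proving
\(\KKb(\C,B)\cong\K_0(B)\) \cite{Lafforgue}*{Th\'eor\`eme 1.2.8}.
Paravicini proves that~\(\KKb\) is Morita invariant in the second
variable~\cite{Paravicini:Morita}.  He also maps it to another theory,
which has a product and long exact sequences~\cite{Paravicini:kk}.
These results do not compute~\(\KKb\) as a functor of the first
variable.  The usual proofs of excision, Bott periodicity and
stability need approximate units of compact operators and complete
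boundedness, and both are missing for general Banach modules.  To our
knowledge, even \(\KKb(\Cont(\mathbb T),\C)\) has not been computed.
The closest results concern the spaces~\(\ell^p\).  Zhang and
Zhou~\cite{Zhang-Zhou} show that the \(\K\)-theory of the \(L^p\)
localisation algebra of a finite-dimensional simplicial complex is
independent of \(p\in(1,\infty)\), and Boedihardjo~\cite{Boedihardjo}
proves homotopy invariance for invertible extensions by the compact
operators on~\(\ell^p\).

We solve the comparison problem for all nuclear \(\Cst\)-algebras that
satisfy the Universal Coefficient Theorem (UCT) of Rosenberg and
Schochet~\cite{Rosenberg-Schochet}:

\begin{theorem}
  \label{the:main}
  Let~\(A\) be a separable nuclear \(\Cst\)-algebra that satisfies the
  UCT and let~\(B\) be a \(\sigma\)-unital \(\Cst\)-algebra.  Then the
  canonical map \(\KK(A,B)\to\KKb(A,B)\) is an isomorphism.
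\end{theorem}

This covers all separable \(\Cst\)-algebras of type~I and the
\(\Cst\)-algebras of second countable amenable Hausdorff
groupoids~\cite{Tu}.  In particular, \(\KKb(\Cont(X),\C)\) is the
Steenrod \(\K\)-homology of~\(X\) for any compact metrisable
space~\(X\).  Under a finiteness assumption, we may allow Banach
algebra coefficients:

\begin{theorem}
  \label{the:UCT}
  Let~\(B\) be a nondegenerate Banach algebra.  On separable nuclear
  \(\Cst\)-algebras~\(A\) that satisfy the UCT and have finitely
  generated \(\K\)-theory, the functor \(\KKb(A,B)\) is stable and
  Bott periodic and has six-term exact sequences.  There is an exact
  sequence
  \[
  0\to\Ext\bigl(\K_*(A),\K_{*+1}(B)\bigr)\to\KKb(A,B)
  \to\Hom\bigl(\K_*(A),\K_*(B)\bigr)\to0.
  \]
\end{theorem}

We do not know whether the UCT is needed in Theorem~\ref{the:main}, or
finite generation in Theorem~\ref{the:UCT}.  We make no claims about
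non-nuclear~\(A\) or about group actions.

In Section~\ref{sec:def}, we recall~\(\KKb\) and define an auxiliary
theory~\(\HH_*\) by paths of compact operators that asymptotically
commute with~\(A\).  This is a Banach version of the localisation
algebras in \cites{Yu, Dadarlat-Willett-Wu}; similar paths occur in
Dumitra\c{s}cu's KE-theory~\cite{Dumitrascu}.  In
Section~\ref{sec:dilation}, we prove excision for~\(\HH_*\), using
approximate diagonals of~\(A\) instead of approximate units of compact
operators.  In Section~\ref{sec:norms}, we prove homotopy invariance
and stability.  Here we make up for the lack of complete boundedness by
changing the norm of a module as time goes on.
Section~\ref{sec:cycles} relates~\(\HH_0\) to~\(\KKb\),
Section~\ref{sec:sums} treats infinite direct sums, and
Section~\ref{sec:proofs} contains the proofs of both theorems.

\section{The definition of Banach KK-theory and an asymptotic variant}
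\label{sec:def}

From now on, \(A\) is a separable nuclear \(\Cst\)-algebra.  The Banach
algebra~\(B\) is nondegenerate, that is, \(B\cdot B\) spans a dense
subspace.  We write \(\Kk\) for the compact operators on~\(\ell^2\),
\(\Sigma A\defeq\Cont_0((0,1),A)\), \(\Sigma\defeq\Sigma\C\), \(S^+\)
for the unitisation of an algebra~\(S\), and~\(\ptp\) for the
projective tensor product.

We recall some notions from~\cite{Lafforgue}.  A \emph{pair}~\(E\)
over~\(B\) consists of a left Banach \(B\)-module~\(E^<\), a right
Banach \(B\)-module~\(E^>\), both nondegenerate, and a contractive
\(B\)-bilinear bracket \(E^<\times E^>\to B\).  An operator
\(T\in\Bd(E,F)\) consists of bounded module maps \(x\mapsto Tx\)
on~\(E^>\) and \(\xi\mapsto\xi T\) on~\(F^<\) with \(\langle\xi
T,x\rangle=\langle\xi,Tx\rangle\).  Its norm is the larger of their
norms.  Sums of operators \(|x\rangle\langle\xi|\) have \emph{finite
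  rank}, and their closure is the space \(\Cp(E,F)\) of \emph{compact}
operators.  A Hilbert module is a pair with the usual \(\Bd\)
and~\(\Cp\).  We form direct sums of pairs with \(\ell^2\)-norms, and
write~\(E^\infty\) for the sum of countably many copies of~\(E\).  A
diagonal operator is compact if its entries are compact and tend to
zero.

A \emph{strict module} is a pair~\(E\) with a contractive homomorphism
\(A\to\Bd(E)\).  A \emph{cycle} is a \(\Z/2\)-graded strict module with
an odd operator~\(T\) such that \([T,a]\) and \(a(T^2-1)\) are compact
for all \(a\in A\).  A contractive homomorphism \(\psi\colon B\to B'\)
induces a functor~\(\psi_*\) on pairs that preserves compact operators.
For an evaluation map \(\ev_s\colon B[0,1]\to B\), it divides out the
submodules generated by \(\ker\ev_s\).  The group \(\KKb(A,B)\)
consists of the cycles modulo the homotopies given by cycles over
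\(B[0,1]\).  Operator homotopic cycles are homotopic, and degenerate
cycles are homotopic to zero.  Boundedly isomorphic cycles are
homotopic as well: interpolate linearly between the two norms.  To get
sets, one may bound the density characters of all pairs by a cardinal
that is at least the continuum and the density character of~\(B\).  Our
constructions respect any such bound.

A \emph{variable pair} is a pair~\(E\) with a family
\(\nu=(\nu_t)_{t\ge1}\).  Each~\(\nu_t\) consists of equivalent norms
on \(E^<\) and~\(E^>\) for which~\(E\) is again a pair, and we require
\(\nu_{t'}/\nu_t\to1\) uniformly for \(t'\to t\).  We write
\(\norm{\cdot}_t\) for~\(\nu_t\) and for the resulting operator norms.
For variable pairs \(E\) and~\(F\), let \(\aB(E,F)\) be the space of
norm-continuous paths \((T_t)_{t\ge1}\) in \(\Bd(E,F)\) with
\(\sup\norm{T_t}_t<\infty\), modulo the \emph{null paths}, for which
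\(\norm{T_t}_t\to0\).  This is a Banach space for the norm
\(\limsup\norm{T_t}_t\).  Paths of compact operators give a closed
subspace \(\aK(E,F)\).

An \emph{asymptotic module} is a variable pair~\(E\) with a bounded
linear map \(\varphi\colon A\to\aB(E)\).  We do not ask~\(\varphi\) to
be multiplicative; instead we look only at operators that do not detect
the failure of multiplicativity.  Let
\begin{align*}
  Z(\varphi)&\defeq\{T\in\aK(E)\mid T\varphi(a)=\varphi(a)T,\
  T\varphi(ab)=T\varphi(a)\varphi(b)\text{ for all }a,b\in A\},\\
  N(\varphi)&\defeq\{T\in Z(\varphi)\mid T\varphi(a)=0
  \text{ for all }a\in A\},
\end{align*}
and let~\(R(\varphi)\) be the Banach algebra \(Z(\varphi)/N(\varphi)\).
For a strict module~\(E\), we also write \(Z(E)\), \(N(E)\), \(R(E)\).
The algebra~\(R(\varphi)\) is a corner in \(R(\varphi\oplus\psi)\), and
\(R(\varphi\oplus\varphi)=M_2(R(\varphi))\).  So we may define
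\[
\HH_*(A,B)\defeq\varinjlim_\varphi\K_*(R(\varphi)).
\]
Each element comes from some \(\K_*(R(\varphi))\), and it is zero if
and only if it vanishes in \(\K_*(R(\varphi\oplus\psi))\) for
some~\(\psi\).  Restriction of modules makes~\(\HH_*\) contravariant
in~\(A\).  We often drop~\(B\) from the notation.

Let \(\varphi\) and~\(\psi\) be asymptotic modules on \(E\) and~\(F\),
and let \(S\subseteq Z(\varphi)\) be a closed subalgebra.  A
\emph{transfer} of~\(S\) to~\(\psi\) consists of \(\iota\in\aB(E,F)\)
and \(\pi\in\aB(F,E)\) such that
\begin{equation}
  \label{eq:transfer}
  \psi(a)\iota T=\iota T\varphi(a),\qquad
  T\pi\psi(a)=\varphi(a)T\pi,\qquad
  T(\pi\iota-1)T'\varphi(a)=0
\end{equation}
for all \(T,T'\in S\), \(a\in A\).  A class of asymptotic modules is
\emph{dominant} if it is closed under finite direct sums and every
separable closed subalgebra of every~\(Z(\varphi)\) has a transfer to
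one of its members.

\begin{lemma}
  \label{lem:transfer}
  Given a transfer, \(T\mapsto T\) and \(T\mapsto\iota T\pi\) are
  homomorphisms from \(\bar S\defeq S/(S\cap N(\varphi))\) to
  \(R(\varphi)\) and~\(R(\psi)\) that induce the same map
  \(\K_*(\bar S)\to\K_*(R(\varphi\oplus\psi))\).  The inductive limit
  of \(\K_*(R(\varphi))\) over a dominant class is \(\HH_*(A)\).
\end{lemma}

\begin{proof}
  By~\eqref{eq:transfer}, the map
  \begin{equation}
    \label{eq:link}
    \begin{pmatrix}T_{11}&T_{12}\\T_{21}&T_{22}\end{pmatrix}\mapsto
    \begin{pmatrix}T_{11}&T_{12}\pi\\\iota T_{21}&\iota T_{22}\pi\end{pmatrix}
  \end{equation}
  sends \(M_2(S)\) into \(Z(\varphi\oplus\psi)\) and \(M_2(S\cap
  N(\varphi))\) into \(N(\varphi\oplus\psi)\), and it is multiplicative
  modulo \(N(\varphi\oplus\psi)\).  The two corner embeddings \(\bar
  S\to M_2(\bar S)\) agree on \(\K\)-theory.  This gives the first
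  claim.

  The group \(\K_*(R(\varphi))\) is the inductive limit of \(\K_*(\bar
  S)\) over separable~\(S\).  So the limit over a dominant
  class~\(\mathcal M\) maps onto \(\HH_*(A)\).  Let
  \(\varphi\in\mathcal M\) and let \(x\in\K_*(R(\varphi))\) vanish in
  \(\K_*(R(\varphi\oplus\psi))\).  There are separable \(S_0\subseteq
  Z(\varphi)\) and \(S_0\subseteq S\subseteq Z(\varphi\oplus\psi)\)
  such that~\(x\) comes from an element of \(\K_*(\bar S_0)\) that
  vanishes in \(\K_*(\bar S)\).  A transfer of~\(S\) to
  \(\varphi'\in\mathcal M\) restricts to a transfer of~\(S_0\)
  from~\(\varphi\) to~\(\varphi'\).  By the first claim, \(x\) vanishes
  in \(\K_*(R(\varphi\oplus\varphi'))\).
\end{proof}

We will use the following diagonal argument many times.  Sequences in a
vector space are extended to paths with parameter \(s\ge1\) by linear
interpolation.  Suppose that countably many error terms \(f_k(s,t)\)
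satisfy \(\limsup_{t\to\infty}f_k(s,t)\le\varepsilon_k(s)\), uniformly
for~\(s\) in compact sets, and that \(\varepsilon_k(s)\to0\) for
\(s\to\infty\).  Then \(f_k(s(t),t)\to0\) for all~\(k\) if the
continuous function~\(s(t)\) tends to infinity slowly enough.  We call
such a function \emph{slow}.  Countably many conditions always suffice
because our algebras are separable and our maps are bounded.

\section{Constructing strict modules from asymptotic modules}
\label{sec:dilation}

Write \(m(\sum u_i\otimes v_i)\defeq\sum u_iv_i\).  By Haagerup's
theorem~\cite{Haagerup}, a separable nuclear \(\Cst\)-algebra~\(J\) has
an \emph{approximate diagonal}.  This is a sequence~\((d_n)\) in the
algebraic tensor product, bounded in \(J\ptp J\), with
\(\norm{ad_n-d_na}\to0\) and \(m(d_n)a\to a\) for all \(a\in J\).
If~\(J\) is unital, we may arrange \(m(d_n)=1\) by adding
\((1-m(d_n))\otimes1\).

\begin{proposition}
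  \label{pro:dilation}
  Let~\(J\) be an ideal in~\(A\).  The restrictions to~\(J\) of strict
  \(A\)-modules form a dominant class of asymptotic \(J\)-modules.  In
  particular, \(\HH_*(A,B)\) is the inductive limit of \(\K_*(R(E))\)
  over strict modules~\(E\).
\end{proposition}

\begin{proof}
  Let \(\varphi\colon J\to\aB(E)\) be an asymptotic module and let
  \(S\subseteq Z(\varphi)\) be separable.

  First we make the norm constant.  Choose continuous
  functions~\(\chi_k\) on \([1,\infty)\) with \(\sum\chi_k^2=1\) and
  locally finite supports, at most two of which meet at any point, such
  that~\(\nu_t\) is within a factor~\(2\) of some~\(\nu_{t_k}\) on the
  support of~\(\chi_k\).  Let \(\hat E\defeq\bigoplus_k(E,\nu_{t_k})\).
  The column and the row with entries \(\chi_k(t)\) give
  \(\iota_0\in\aB(E,\hat E)\) and \(\pi_0\in\aB(\hat E,E)\) with
  \(\pi_0\iota_0=1\).  If \((\iota,\pi)\) transfers \(\iota_0S\pi_0
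  \subseteq Z(\iota_0\varphi\pi_0)\), then \((\iota\iota_0,\pi_0\pi)\)
  transfers~\(S\).  So we may assume that the norm on~\(E\) is
  constant.

  Next we lift~\(\varphi\) to a bounded, norm-continuous path of linear
  maps \(\varphi_t\colon J\to\Bd(E)\) of finite-dimensional range.  As
  in \cite{Meyer}*{Section 3}, we combine finite rank approximations of
  the identity with a reparametrisation; compare also~\cite{Arveson}.
  Since~\(J\) is nuclear, there are finite rank contractions
  \(\theta_n\colon J\to J\) that converge pointwise to the identity.
  Let~\(\tilde\varphi_t\) be any linear lift of~\(\varphi\), possibly
  unbounded.  On each finite-dimensional subspace~\(V\), we have
  \(\limsup\norm{\tilde\varphi_t|_V}\le\norm\varphi\).  Hence
  \(\varphi_t\defeq\tilde\varphi_t\circ\theta_{s(t)}\) is bounded
  uniformly in~\(t\) and lifts~\(\varphi\) if~\(s(t)\) is slow.

  Let \(Y^>\defeq A^+\ptp E^>\), and let~\(Y^<\) be the norm closure of
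  the bounded linear maps \(A^+\to E^<\) of finite-dimensional range.
  Define
  \[
  \langle f,b\otimes x\rangle\defeq\langle f(b),x\rangle,\qquad
  a(b\otimes x)\defeq ab\otimes x,\qquad (fa)(b)\defeq f(ab).
  \]
  Then~\(Y\) is a strict \(A\)-module.  For \(u\in A^+\) and
  \(T\in\Bd(E)\), the maps \(x\mapsto u\otimes Tx\) and \(f\mapsto
  f(u)T\) form an operator \(\alpha(u,T)\in\Bd(E,Y)\) of norm at most
  \(\norm u\norm T\).  For a bounded linear map \(g\colon
  A^+\to\Bd(E)\) of finite-dimensional range, the maps \(b\otimes
  x\mapsto g(b)x\) and \(\xi\mapsto\xi g(\cdot)\) form an operator
  \(\omega(g)\in\Bd(Y,E)\) of norm at most~\(\norm g\).  We have
  \[
  a\,\alpha(u,T)=\alpha(au,T),\qquad
  \omega(g)\,a=\omega(g(a\,\cdot)),\qquad
  \omega(g)\alpha(u,T)=g(u)T.
  \]

  Let \(d_s=\sum u_i\otimes v_i\) be an approximate diagonal for~\(J\).
  Put
  \[
  \iota_t\defeq\sum_i\alpha(u_i,\varphi_t(v_i)),\qquad
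  g_t(b)\defeq\sum_i\varphi_t(u_i)\varphi_t(v_ib),\qquad
  \pi_t\defeq\omega(g_t).
  \]
  This makes sense because \(v_ib\in J\) for \(b\in A^+\).  These
  operators are bounded uniformly in \(s\) and~\(t\).  Let \(a\in J\)
  and \(T,T'\in S\).  For fixed~\(s\), write~\(\approx\) for equality
  up to a constant times \(\norm{ad_s-d_sa}\) and a term that tends to
  zero for \(t\to\infty\).  Then
  \begin{gather*}
    a\iota_tT_t\approx\sum_i\alpha(u_i,\varphi_t(v_ia)T_t)
    \approx\iota_tT_t\varphi_t(a),\\
    T_tg_t(ab)\approx\sum_iT_t\varphi_t(au_i)\varphi_t(v_ib)
    \approx\varphi_t(a)T_tg_t(b),\\
    T_t\pi_t\iota_tT'_t\varphi_t(a)\approx
    T_tT'_t\varphi_t(m(d_s)^2a).
  \end{gather*}
  The second line holds uniformly for \(\norm b\le1\) because it uses
  multiplicativity only for the pairs \((a,u_i)\).  So
  \eqref{eq:transfer} holds if we let \(s=s(t)\) be slow.
\end{proof}

Using strict modules, we see that \(\HH_*(A,B)\) is covariant in~\(B\).

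\begin{proposition}
  \label{pro:excision}
  An ideal \(J\subseteq A\) gives a six-term exact sequence
  \[
  \dotsb\to\HH_*(A/J)\to\HH_*(A)\to\HH_*(J)\to\HH_{*+1}(A/J)\to\dotsb,
  \]
  which is natural in the extension and in~\(B\).
\end{proposition}

\begin{proof}
  Let~\(E\) be a strict \(A\)-module with action~\(\varphi\), and
  let~\((e_s)\) be an approximate unit for~\(J\) that is quasi-central
  in~\(A\).  If \(T\in Z(E|_J)\) and \(a\in A\), then
  \(\limsup_t\norm{[a,e_sT_t]}\le\norm{[a,e_s]}\norm T\).  So
  \(e_{s(t)}T_t\) lies in~\(Z(E)\) for slow~\(s(t)\), and it has the
  same class as~\(T\) in \(R(E|_J)\).  Thus we get an extension
  \begin{equation}
    \label{eq:R_extension}
    0\to R_J(E)\to R(E)\to R(E|_J)\to0,
  \end{equation}
  where \(R_J(E)\) consists of the classes of those \(T\in Z(E)\) with
  \(T\varphi(J)=0\).  We take the inductive limit over~\(E\) of its
  \(\K\)-theory sequence.  By Proposition~\ref{pro:dilation}, the
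  second and third terms give \(\HH_*(A)\) and \(\HH_*(J)\).

  Let \(q\colon A\to A/J\) be the quotient map.  If~\(Y\) is a strict
  \(A/J\)-module, then \(R(Y)=R_J(q^*Y)\).  This gives a natural map
  \(\HH_*(A/J)\to\varinjlim\K_*(R_J(E))\), and it remains to show that
  it is bijective.  The Choi--Effros theorem provides a bounded linear
  section~\(\sigma\) for~\(q\).  The homomorphisms \(R_J(E)\to
  R(\varphi\sigma)\) give a left inverse to our map.  Now let
  \(S\subseteq Z(E)\) be separable with \(S\varphi(J)=0\).  Then
  \(S\subseteq Z(\varphi\sigma)\), so it has a transfer to a strict
  \(A/J\)-module~\(Y\).  Since \(T\varphi(a)=T\varphi(\sigma qa)\) for
  \(T\in S\), this is also a transfer from~\(E\) to~\(q^*Y\), and the
  homomorphism~\eqref{eq:link} takes values in \(R_J(E\oplus q^*Y)\).
  So our map is surjective.
\end{proof}

\section{Changing norms}
\label{sec:norms}

Let~\(S\) be a separable Banach algebra.  A \emph{pairing} of \(A\)
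and~\(S\) on a variable pair~\(E\) is a bounded bilinear map
\(\rho\colon A\times S^+\to\aB(E)\) with
\(\rho(a,T)\rho(a',T')=\rho(aa',TT')\) and
\(\rho(A,S)\subseteq\aK(E)\).  For a strict module~\(E\), a bounded
homomorphism \(S\to R(E)\) gives the pairing \((a,T)\mapsto aT\).

Conversely, let~\(\rho\) be a pairing and let
\(\varphi\defeq\rho(\cdot,1)\).  Let \(T\in S\).  Lift \(\rho(e_n,T)\)
to paths~\(T^n_t\) of compact operators, where~\((e_n)\) is an
approximate unit for~\(A\).  For slow~\(s(t)\), the path \(\tilde
T_t\defeq T^{s(t)}_t\) satisfies \(\norm{\tilde T}\le\norm\rho\norm T\)
and \(\varphi(a)\tilde T=\tilde T\varphi(a)=\rho(a,T)\).  This equation
determines the class of~\(\tilde T\) in~\(R(\varphi)\).  Hence
\(T\mapsto\tilde T\) is a bounded homomorphism \(S\to R(\varphi)\).  We
write \(\rho_*\colon\K_*(S)\to\HH_*(A)\) for the induced map.

The next lemma is an Eilenberg swindle of the kind used by
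Yu~\cite{Yu}.  Let \(I\defeq\{0,1,2,\dotsc\}\cup\{\infty\}\).  We
define scalar matrices~\(V_k\) indexed by~\(I\) for \(k\ge0\).  For
integral~\(k\), let
\[
V_k\delta_r\defeq\delta_{r+1}\ \ (r<k),\qquad
V_k\delta_k\defeq\delta_\infty,\qquad
V_k\delta_r\defeq\delta_r\ \ (k<r<\infty),\qquad
V_k\delta_\infty\defeq0.
\]
Then~\(V_{k+1}\) is~\(V_k\) times the flip of \(\delta_k\)
and~\(\delta_{k+1}\).  We interpolate between them by a path of
unitaries on the span of these two vectors.  Let~\(p_r\) be the
projection onto~\(\delta_r\).  For all real \(k\ge0\), the matrix
\(V_k-1\) is finitely supported, and
\begin{equation}
  \label{eq:V}
  V_k^*V_k=1-p_\infty,\qquad V_kV_k^*=1-p_0.
\end{equation}

\begin{lemma}
  \label{lem:chain}
  Let \(F=\bigoplus_{r\in I}E_r\) be a variable pair whose summands
  differ only in their norms.  Let \(\rho=\bigoplus\rho^r\colon A\times
  S^+\to\aB(F)\) be bounded, bilinear, multiplicative and diagonal.
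  Assume that \(\rho(a,T)\) is represented by a diagonal path with
  compact entries for a dense set of \((a,T)\in A\times S\).  Assume
  that, for some continuous function~\(k(t)\), the paths \(V_{k(t)}\)
  and~\(V_{k(t)}^*\) are bounded on~\(F\) and commute with~\(\rho\)
  in~\(\aB(F)\).  Then \(\rho^0_*=\rho^\infty_*\).
\end{lemma}

\begin{proof}
  Let \(W\subseteq\aB(F)\) be the closed subalgebra generated by
  \(p_0\), \(p_\infty\), \(V-1\) and \(V^*-1\).  It commutes
  with~\(\rho\), and \(\rho(A,S)W\subseteq\aK(F)\).  So \((a,T\otimes
  w)\mapsto\rho(a,T)w\) and \((a,1)\mapsto\rho(a,1)\) define a pairing
  of \(A\) and \(S\ptp W\).  It maps the exterior products
  \(x\times[p_0]\) and \(x\times[p_\infty]\) for \(x\in\K_*(S)\) to
  \(\rho^0_*(x)\) and \(\rho^\infty_*(x)\).  And \([p_0]=[p_\infty]\)
  in \(\K_0(W)\) by~\eqref{eq:V}.
\end{proof}

\begin{proposition}
  \label{pro:homotopy}
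  The functor \(\HH_*(A)\) is homotopy invariant in~\(A\).
\end{proposition}

\begin{proof}
  Let \(f_s\colon A'\to A\), \(s\in[0,1]\), be a homotopy.  Let~\(E\)
  be a strict \(A\)-module and \(S\subseteq R(E)\) a separable closed
  subalgebra.  Let \(E_r\defeq E\) and \(\rho^r_t(a,T)\defeq
  f_{\min(r/t,1)}(a)T_t\).  This is well defined and multiplicative
  modulo null paths, uniformly in~\(r\), because \(\{f_s(a)\}\) is
  compact.  Take \(k(t)=t+1\).  Then \(V_{k(t)}\) connects only indices
  whose parameters \(\min(r/t,1)\) differ by at most~\(1/t\).  So
  Lemma~\ref{lem:chain} applies, and it gives \(f_0^*=f_1^*\) on the
  image of \(\K_*(S)\).
\end{proof}

A representation of~\(A\) on a Banach space need not be completely
bounded in any useful sense.  So we also need unbounded pairings.  Let
\(A_1\subseteq A_2\subseteq\dotsb\) be \(\Cst\)-subalgebras of~\(A\)
with dense union~\(A_\infty\).  A \emph{local pairing} is defined like
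a pairing, but only on \(A_\infty\times S^+\), and it only has to be
bounded on each \(A_n\times S^+\).

\begin{proposition}
  \label{pro:local}
  A local pairing~\(\rho\) induces a map
  \(\rho_*\colon\K_*(S)\to\HH_*(A)\), which is the one above
  if~\(\rho\) is bounded.  It is natural for bounded homomorphisms
  \(S'\to S\) and for \(^*\)-homomorphisms \(A'\to A\) that map
  \(A'_n\) into~\(A_n\).  It does not change if we add a direct summand
  on which \(A_\infty\times S\) acts by zero.
\end{proposition}

\begin{proof}
  Choose countable dense \(\Q[\mathrm i]\)-subalgebras \(A^0\subseteq
  A_\infty\) and \(S^0\subseteq S\).  Choose paths \(\rho_t(a,T)\)
  representing \(\rho(a,T)\) for \(a\in A^0\) and \(T\in S^0+\Q[\mathrm
  i]\), compact if \(T\in S^0\).  We call these choices a \emph{lift}.
  A new family of norms~\(\nu\) on~\(E\) is \emph{adapted} to the lift
  if these paths define a bounded, \(\Q[\mathrm i]\)-bilinear,
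  multiplicative map to \(\aB(E,\nu)\).  Such a map extends to a
  pairing~\(\rho^\nu\).  We are going to put
  \(\rho_*\defeq\rho^\nu_*\).

  We first show that there is an adapted family in which countably many
  given null paths remain null.  We include among these paths the
  defects of bilinearity and multiplicativity of the lift.
  Let~\(\Gamma\) be the semigroup of all \((a,T)\) as above with
  \(\norm a\norm T\le1\), with a unit~\(1\) adjoined, and let
  \(\rho_t(1)\defeq1\).  Let \(\lambda(a,T)\) be the least~\(n\) with
  \(a\in A_n\), and \(\lambda(1)\defeq0\).  There is an increasing
  sequence \(C_n\ge1\) with \(\norm{\rho(x)}\le C_{\lambda(x)}\) for
  \(x\in\Gamma\).  Enumerate~\(\Gamma\), give its \(j\)th element the
  weight~\(j\), and let~\(\ell\) be the resulting word length.  It is
  subadditive, has finite sublevel sets, and \(\ell(1)=0\).

  Let \(m(t)\ge1\) be continuous and tend to infinity so slowly that,
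  for large~\(t\),
  \begin{alignat*}{2}
    \norm{\rho_t(x)}_t&\le C_{\lambda(x)}+1
    &\quad&\text{if }\ell(x)\le2m(t),\\
    \norm{\rho_t(x)\rho_t(x')-\rho_t(xx')}_t&\le1/m(t)
    &&\text{if }\ell(x),\ell(x')\le m(t).
  \end{alignat*}
  Then let \(n(t)\ge1\) be continuous and tend to infinity so slowly
  that \(\kappa(t)\defeq C_{\lceil n(t)\rceil}+1\) satisfies
  \(\kappa(t)/m(t)\to0\) and \(\kappa(t)\norm{P_t}_t\to0\) for each of
  the given null paths~\(P\).  Write~\([c]\) for the truncation
  of~\(c\) to \([0,1]\).  For \(y\in E^>\) and \(\xi\in E^<\), define
  \begin{gather*}
    w_t(x)\defeq[n(t)-\lambda(x)]\cdot[1-\ell(x)/m(t)],\\
    \nu_t(y)\defeq\max_{x\in\Gamma}w_t(x)\norm{\rho_t(x)y}_t,\qquad
    \nu_t(\xi)\defeq\max_{x\in\Gamma}w_t(x)\norm{\xi\rho_t(x)}_t.
  \end{gather*}
  Locally in~\(t\), only finitely many~\(x\) contribute.  Since
  \(w_t(1)=1\), we have \(\nu_t\ge\norm{\cdot}_t\), so \((E,\nu)\) is a
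  variable pair.  For large~\(t\), we have
  \(\nu_t\le\kappa(t)\norm{\cdot}_t\).  Hence the given paths remain
  null.

  Fix \(g\in\Gamma\).  If \(n(t)\ge\lambda(g)+1\), then \(w_t(x)\le
  w_t(xg)+\ell(g)/m(t)\) for all~\(x\).  For large~\(t\) and
  \(w_t(x)>0\), this gives
  \begin{align*}
    w_t(x)\norm{\rho_t(x)\rho_t(g)y}_t
    &\le w_t(x)\norm{\rho_t(xg)y}_t+\frac{\norm y_t}{m(t)}\\
    &\le\nu_t(y)+\frac{\ell(g)\kappa(t)+1}{m(t)}\norm y_t.
  \end{align*}
  The same estimate holds on~\(E^<\), with~\(gx\) instead of~\(xg\).
  So~\(\rho(g)\) has norm at most~\(1\) in \(\aB(E,\nu)\).
  Thus~\(\nu\) is adapted.

  Next let \(\nu\) and~\(\nu'\) be adapted to the same lift.  We claim
  that \(\rho^\nu_*=\rho^{\nu'}_*\).  The norm of an operator for
  \(\max(\nu,c\nu')\) with \(c>0\) is at most the larger of its norms
  for \(\nu\) and~\(\nu'\).  So \(\max(\nu,\nu')\) is adapted, and we
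  may assume \(\nu\le\nu'\).  Let \(E_r\) be~\(E\) with the norms
  \(\max(\nu,2^{-r}\nu')\).  Then \(E_0=(E,\nu')\) and
  \(E_\infty=(E,\nu)\), and neighbouring norms differ by a factor of at
  most~\(2\).  Choose a continuous \(k(t)\) with
  \(2^{k(t)-1}\nu_t\ge\nu'_t\).  At time~\(t\), all~\(E_r\) with
  \(r\ge\lfloor k(t)\rfloor\) have the same norm.  Hence \(V_{k(t)}\)
  and~\(V^*_{k(t)}\) are bounded.  They commute with the diagonal paths
  \(\bigoplus_r\rho_t(a,T)\).  Lemma~\ref{lem:chain} proves the claim.

  A lift extends to any larger countable subalgebras, and a family
  adapted to the extension is adapted to the original lift.  Two lifts
  on the same subalgebras differ by countably many null paths.  By the
  first step, some family is adapted to both and gives the same pairing
  for both.  So~\(\rho_*\) is independent of all choices.  If~\(\rho\)
  is bounded, then the original norms are adapted.  Naturality follows
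  by choosing \(A^0\) and~\(S^0\) to contain the images of the
  corresponding subalgebras of \(A'\) and~\(S'\).  For the last
  statement, choose adapted norms on each summand.
\end{proof}

We call two local pairings on \(E\) and~\(F\) \emph{linked} if they are
the corners of a local pairing of \(A\) and~\(M_2(S)\) on \(E\oplus
F\), where \(A_\infty\times\{1\}\) acts diagonally.  By
Proposition~\ref{pro:local}, linked local pairings induce the same map.

\begin{proposition}
  \label{pro:stable}
  The embedding \(j\colon A\to A\otimes\Kk\), \(a\mapsto a\otimes
  e_{11}\), induces an isomorphism
  \(\HH_*(A\otimes\Kk)\cong\HH_*(A)\).
\end{proposition}

\begin{proof}
  We filter \(A\otimes\Kk\) by the subalgebras \(M_n(A)\).  Let~\(E\)
  be a strict \(A\)-module and \(S\subseteq R(E)\) a separable closed
  subalgebra.  Then \((a\otimes e_{kl},T)\mapsto
  aT\otimes|k\rangle\langle l|\) is a local pairing on~\(E^\infty\).
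  By Proposition~\ref{pro:local}, the induced maps combine to a map
  \(\tau\colon\HH_*(A)\to\HH_*(A\otimes\Kk)\) with \(j^*\tau=1\).

  Now let~\(E\) be a strict \(A\otimes\Kk\)-module and \(S\subseteq
  R(E)\).  For \((T_{ij})\in M_2(S)^+\), define an operator on
  \(E\oplus E^\infty\) by
  \[
  (a\otimes e_{kl},(T_{ij}))\mapsto
  \begin{pmatrix}
    (a\otimes e_{kl})T_{11}&(a\otimes e_{k1})T_{12}\otimes\langle l|\\
    (a\otimes e_{1l})T_{21}\otimes|k\rangle&
    (a\otimes e_{11})T_{22}\otimes|k\rangle\langle l|
  \end{pmatrix}.
  \]
  This is multiplicative and bounded on each \(M_n(A)\).  So it links
  the given pairing on~\(E\) to the local pairing that defines \(\tau
  j^*\).  Hence \(\tau j^*=1\).
\end{proof}

\section{Constructing asymptotic classes from cycles}
\label{sec:cycles}

We now adapt Paschke duality~\cite{Paschke} and its relation to
localisation algebras \cites{Qiao-Roe, Dadarlat-Willett-Wu}.  For a
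strict module~\(E\), let
\begin{align*}
  D(E)&\defeq\{T\in\Bd(E)\mid[T,a]\in\Cp(E)\text{ for all }a\in A\},\\
  C(E)&\defeq\{T\in\Bd(E)\mid aT,Ta\in\Cp(E)\text{ for all }a\in A\},
\end{align*}
and \(Q(E)\defeq D(E)/C(E)\).  Let \(\mathcal D(E)\) be the algebra of
bounded continuous paths in~\(D(E)\) with \(T_t-T_1\in C(E)\) for
all~\(t\) and \(\norm{[T_t,a]}\to0\) for all \(a\in A\).  Let
\(\mathcal C(E)\) be the ideal of those paths that lie in~\(C(E)\), and
let \(\mathcal N(E)\subseteq\mathcal C(E)\) be the ideal defined by
\(\norm{aT_t}\to0\) for all \(a\in A\).

If \(T\in\mathcal C(E)\) and \((e_t)\) is an approximate unit
for~\(A\), then \((e_tT_t)\) is a path of compact operators that agrees
with~\(T\) modulo \(\mathcal N(E)\).  Hence \(\mathcal C(E)/\mathcal
N(E)\cong R(E)\).  Let \(d_t=\sum u_i\otimes v_i\) be an approximate
diagonal for~\(A^+\) with \(m(d_t)=1\).  For \(T\in D(E)\), the path
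\(T_t\defeq\sum u_iTv_i\) asymptotically commutes with~\(A\), and
\(T_t-T=\sum u_i[T,v_i]\) is compact.  So we get an extension
\begin{equation}
  \label{eq:Paschke}
  0\to R(E)\to\mathcal D(E)/\mathcal N(E)\to Q(E)\to0,
\end{equation}
which is natural in \(A\) and~\(B\).

\begin{lemma}
  \label{lem:Paschke}
  Take inductive limits over a class of strict modules that is closed
  under finite direct sums and under \(E\mapsto E^\infty\).  Then the
  limit of \(\K_*(\mathcal D(E)/\mathcal N(E))\) vanishes, so that
  \(\varinjlim\K_{*+1}(Q(E))\cong\varinjlim\K_*(R(E))\).
\end{lemma}

\begin{proof}
  Let \(S\subseteq\mathcal D(E)\) be a separable closed subalgebra.
  Choose \(1=t_0<t_1<\dotsb\) with \(t_k\to\infty\) such that the
  oscillation of each \(T\in S\) on \([t_k,t_{k+1}]\) tends to zero.
  Extend \(k\mapsto t_k\) to real \(k\ge0\) by linear interpolation.
  Then \(k\mapsto T_{t_k}\) is uniformly continuous.  For
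  \(s\in[0,1]\), let
  \[
  \Theta_s(T)_t\defeq\bigoplus_{k=0}^\infty T_{\max(t,t_{k+s})}.
  \]
  The commutator with \(a\in A\) is diagonal with compact entries that
  tend to zero.  So it is compact, and it tends to zero for
  \(t\to\infty\).  On a bounded interval, only finitely many entries
  depend on~\(t\).  Thus~\(\Theta_s\) is a homotopy of homomorphisms
  \(S\to\mathcal D(E^\infty)\).  Since \(\Theta_0(T)=T\oplus
  \Theta_1(T)\), the inclusion of~\(S\) induces the zero map to
  \(\varinjlim\K_*(\mathcal D(E))\).  If \(S\subseteq\mathcal N(E)\),
  then the entries of \(a\Theta_s(T)_t\) are compact and tend to zero,
  and~\(\Theta_s\) maps into \(\mathcal N(E^\infty)\).  So the limits
  for \(\mathcal D(E)\) and \(\mathcal N(E)\) both vanish.
\end{proof}

Let \((E_0\oplus E_1,T)\) be a cycle and let \(u\colon E_0\to E_1\) be
the component of~\(T\).  There are a strict module~\(F\) and a bounded
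module isomorphism \(w\colon E_1\oplus F\to E_0\oplus F\); for
instance, take \(F=(E_0\oplus E_1)^\infty\).  Then \(w(u\oplus1)\) is
invertible in \(Q(E_0\oplus F)\).  Let \(\ind(E,T)\in\HH_0(A,B)\) be
the image of its class under the boundary map of~\eqref{eq:Paschke}.
An invertible operator~\(g\) that commutes exactly with~\(A\) has
trivial class because \(g^\infty\cong g\oplus g^\infty\).  Hence
\(\ind(E,T)\) is independent of \(F\) and~\(w\), and it vanishes for
degenerate cycles.  It is additive, natural in \(A\) and~\(B\), and
invariant under bounded isomorphisms and operator homotopies.

\begin{lemma}
  \label{lem:beta}
  There is a natural surjection \(\beta\colon\HH_0(A,B)\to\KKb(A,B)\)
  with \(\beta(\ind(E,T))=[E,T]\).  It is bijective if \(\ev_0\)
  and~\(\ev_1\) induce the same map \(\HH_0(A,B[0,1])\to\HH_0(A,B)\).
\end{lemma}

\begin{proof}
  By Proposition~\ref{pro:dilation} and Lemma~\ref{lem:Paschke}, we
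  have \(\HH_0(A,B)\cong\varinjlim\K_1(Q(E))\).  Lift an invertible
  element of~\(Q(E)\) and its inverse to \(u,v\in D(E)\).  Then
  \(\bigl(\begin{smallmatrix}0&v\\u&0\end{smallmatrix}\bigr)\) gives a
  cycle on \(E\oplus E\).  Other lifts and paths of invertible elements
  give operator homotopies, and stabilisation adds degenerate cycles.
  This defines~\(\beta\).  It satisfies \(\beta(\ind(E,T))=[E,T]\), and
  each element of \(\HH_0(A,B)\) is of the form \(\ind(E,T)\).  The
  last hypothesis makes~\(\ind\) homotopy invariant, so that it is
  inverse to~\(\beta\).
\end{proof}

\section{Infinite direct sums}
\label{sec:sums}

Let \(A=\C\) or \(A=c_0\), with minimal projections~\(\delta_n\).  We
call a strict module \emph{diagonal} if it is of the form
\(E=\bigoplus E_n\), where~\(\delta_n\) acts as the projection
onto~\(E_n\).  Let~\(\prod\) denote bounded products.  Constant paths
give maps \(\prod\Bd(E_n)\to\mathcal D(E)\) and \(\prod\Cp(E_n)\to
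R(E)\).  They induce an isomorphism \(\prod\Bd(E_n)/\prod\Cp(E_n)\cong
Q(E)\) because each \(T\in D(E)\) agrees with its diagonal part
modulo~\(C(E)\).  The limit of \(\K_*(\prod\Bd(E_n))\) over diagonal
modules vanishes by the swindle \(T\mapsto T^\infty\).  So
Lemma~\ref{lem:Paschke} shows that
\begin{equation}
  \label{eq:diagonal}
  \varinjlim\K_*\Bigl(\prod\Cp(E_n)\Bigr)\to\varinjlim\K_*(R(E))
\end{equation}
is an isomorphism, where both limits run over diagonal modules.

For \(A=\C\), we have \(R(E)=R(\delta_1E)\) for any strict module.
Hence \(\HH_*(\C,B)\cong\varinjlim\K_*(\Cp(E))\).  The corner map
\(B\to\Cp(E\oplus B)\) induces an isomorphism on \(\K\)-theory by
Morita invariance (see \cite{Paravicini:Morita} and
\cite{Paravicini:kk}*{Section 1}).  Thus
\begin{equation}
  \label{eq:point}
  \HH_*(\C,B)\cong\K_*(B).
\end{equation}
This is compatible with the maps \(\ev_s\colon B[0,1]\to B\), which
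send the pair \(B[0,1]\) to the pair~\(B\).

\begin{proposition}
  \label{pro:c0}
  If~\(B\) is a \(\Cst\)-algebra, then the restriction map
  \(\HH_*(c_0,B)\to\prod_n\HH_*(\C,B)\) is injective.
\end{proposition}

\begin{proof}
  We filter~\(c_0\) by the subalgebras~\(\C^n\).  A local pairing then
  needs no bound that is uniform in~\(n\).  We use this twice, first to
  pass to diagonal modules and then to Hilbert modules.

  Let~\(E\) be a strict module and \(S\subseteq R(E)\) a separable
  closed subalgebra.  Let \(E_n\defeq\delta_nE\) and
  \(E'\defeq\bigoplus E_n\).  Let \(v_n\colon E\to E'\) and \(w_n\colon
  E'\to E\) be the maps that project onto~\(E_n\) and then include it.
  Then
  \[
  (\delta_n,(T_{ij}))\mapsto
  \begin{pmatrix}\delta_nT_{11}&T_{12}w_n\\v_nT_{21}&v_nT_{22}w_n\end{pmatrix}
  \]
  links the given pairing to a bounded pairing on the diagonal
  module~\(E'\).  By~\eqref{eq:diagonal}, any \(x\in\HH_*(c_0,B)\)
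  therefore comes from some \(y\in\K_*(\prod\Cp(E_n))\).

  The bounded sequences of finite rank operators form a dense ideal in
  \(\prod\Cp(E_n)\).  So we may represent~\(y\) by an idempotent
  matrix, or by an invertible matrix and its inverse, whose entries are
  scalars plus elements \(z^1,\dotsc,z^r\) of this ideal.  For
  each~\(n\), we may write \(z^i_n=X_nY^i_n\) with \(X_n\in
  \Bd(B^{m_n},E_n)\) and \(Y^i_n\in\Cp(E_n,B^{m_n})\).
  Here~\(B^{m_n}\) carries its Hilbert module norm.

  Give \(\Cp(E_n,B^{m_n})\) the product \(Y*Y'\defeq YX_nY'\).  Then
  \(Y\mapsto X_nY\) and \(Y\mapsto YX_n\) are homomorphisms to
  \(\Cp(E_n)\) and \(M_{m_n}(B)\).  The kernel of the first has square
  zero.  Idempotent and invertible matrices lift along such a kernel.
  So we may choose the~\(Y^i_n\) to be the non-scalar entries of an
  idempotent matrix, or of an invertible matrix and its inverse, for
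  the product~\(*\).

  We now make \(Y^i_nX_n\) bounded in~\(n\) by Rota's
  trick~\cite{Rota}.  Let \(C\ge1\) bound all~\(\norm{z^i}\) and let
  \(M>\sqrt r\,C\).  For a word \(w=i_1\dotsm i_k\), let
  \[
  b_n(w)\defeq Y^{i_1}_nX_n\dotsm Y^{i_k}_nX_n
  =Y^{i_1}_nz^{i_2}_n\dotsm z^{i_k}_nX_n,
  \]
  and let \(b_n(\emptyset)\defeq1\).  For fixed~\(n\), we have
  \(\norm{b_n(w)}=O(C^{|w|})\).  So
  \[
  h_n\defeq\sum_wM^{-2|w|}\,b_n(w)^*b_n(w)
  \]
  converges in \(M_{m_n}(B)^+\).  It satisfies \(h_n\ge1\) and
  \(b_n(i)^*h_nb_n(i)\le M^2h_n\).  Replace~\(X_n\) by
  \(X_nh_n^{-1/2}\) and~\(Y^i_n\) by \(h_n^{1/2}Y^i_n\).  This
  preserves all relations and achieves \(\norm{Y^i_nX_n}\le M\).

  Choose \(\varepsilon_n>0\) with \(\varepsilon_n\norm{Y^i_n}\le1\) for
  all~\(i\).  The sequences \(Y=(Y_n)\) for which
  \[
  \sup_n\max\bigl(\norm{X_nY_n},\norm{Y_nX_n},
  \varepsilon_n\norm{Y_n}\bigr)
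  \]
  is finite form a Banach algebra for this norm and the product~\(*\).
  Let~\(S\) be its closed subalgebra generated by \(Y^1,\dotsc,Y^r\).
  There are bounded homomorphisms from~\(S\) to \(\prod\Cp(E_n)\) and
  to \(\prod M_{m_n}(B)\), and~\(y\) lifts to \(\K_*(S)\).  The two
  resulting pairings are linked: let \((\delta_n,1)\) act by the
  identity on \(E_n\oplus B^{m_n}\), and let
  \[
  (\delta_n,(Y_{ij}))\mapsto
  \begin{pmatrix}
    X_nY_{11,n}&X_nY_{12,n}X_n\\Y_{21,n}&Y_{22,n}X_n
  \end{pmatrix}
  \]
  for \((Y_{ij})\in M_2(S)\).  So~\(x\) comes from \(\K_*(\prod
  M_{m_n}(B))\), and hence from some \(y'\in\K_*(\prod
  B\otimes\Kk)\).  If all restrictions of~\(x\) vanish, then all
  components of~\(y'\) vanish by~\eqref{eq:point}.  Then \(y'=0\)
  because \(\K\)-theory commutes with products of stable
  \(\Cst\)-algebras \cite{Willett-Yu}*{Section 2.7}.
\end{proof}

\section{Comparison with Kasparov theory}
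\label{sec:proofs}

By a \emph{cohomology theory} we mean a contravariant \(\Z/2\)-graded
functor~\(h_*\) on separable nuclear \(\Cst\)-algebras that is homotopy
invariant and stable and has natural six-term exact sequences.  The
cone extension then gives \(h_*(\Sigma A)\cong h_{*+1}(A)\).  By
Propositions \ref{pro:excision}, \ref{pro:homotopy}
and~\ref{pro:stable}, \(\HH_*(\cdot,B)\) is a cohomology theory.  So is
\(\KK_*(\cdot,B)\) for a \(\sigma\)-unital \(\Cst\)-algebra~\(B\).  The
facts about Kasparov theory that we use may be found
in~\cite{Blackadar}.  The following two lemmas are variants of standard
arguments from \cites{Connes-Higson, Rosenberg-Schochet}; we prove them
to make sure that only nuclear algebras occur.

\begin{lemma}
  \label{lem:equivalence}
  A \(^*\)-homomorphism between separable nuclear \(\Cst\)-algebras
  that is a \(\KK\)-equivalence induces an isomorphism in any
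  cohomology theory.
\end{lemma}

\begin{proof}
  Passing to the mapping cone, it suffices to show \(h_*(A)=0\) if
  \(\KK(A,A)=0\).  Let \(A'\defeq\Sigma A\otimes\Kk\).  The identity
  of~\(A\) vanishes in E-theory.  So there is an asymptotic morphism
  \(\alpha_t\colon A'\to A'[0,1]\) with \(\ev_0\alpha_t(a)\to a\) and
  \(\ev_1\alpha_t(a)\to0\).  Let~\(D\) consist of the pairs \((a,f)\)
  with \(a\in A'\) and \(f\in\Cont_{\mathrm b}([1,\infty),A'[0,1])\)
  such that \(f(t)-\alpha_t(a)\to0\).  The projection \(q\colon D\to
  A'\) is onto, and its kernel is the cone over \(A'[0,1]\).  So~\(D\)
  is separable and nuclear, and~\(q^*\) is an isomorphism.  The maps
  \((a,f)\mapsto f(t)(s)\) give homotopies from~\(q\) to \(f(1)(0)\),
  then to \(f(1)(1)\), and then to~\(0\).  Hence \(h_*(A')=0\).
\end{proof}

\begin{lemma}
  \label{lem:bootstrap}
  Let \(h_*\) and~\(h'_*\) be cohomology theories and let
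  \(\theta\colon h_0\to h'_0\) be a natural transformation.
  If~\(\theta\) is bijective for \(c_0\) and \(\Sigma c_0\), then it is
  bijective for all~\(A\) that satisfy the UCT.  If it is bijective for
  \(\C\) and~\(\Sigma\), then it is bijective for all such~\(A\) with
  finitely generated \(\K\)-theory.
\end{lemma}

\begin{proof}
  Consider the quotient map in the reduced Toeplitz extension of
  \(\Sigma A\) by \(A\otimes\Kk\).  The inclusions of \(A\otimes\Kk\)
  and \(\Sigma^2A\) into its mapping cone are \(\KK\)-equivalences.
  So~\(\theta\) is bijective for~\(A\) if and only if it is bijective
  for \(\Sigma^2A\).  Let~\(\mathcal G\) be the class of all~\(A\) such
  that~\(\theta\) is bijective for \(A\) and~\(\Sigma A\).  It is
  closed under stabilisation, finite direct sums and direct summands.
  By the Puppe sequence and the Five Lemma, if two of the domain, the
  target and the mapping cone of a \(^*\)-homomorphism are
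  in~\(\mathcal G\), then so is the third.  Under the first hypothesis,
  \(\mathcal G\) contains \(P=c_0(I_0)\oplus\Sigma c_0(I_1)\) for all
  countable sets \(I_0\) and~\(I_1\).

  Elements of \(\K_1(A^+)\) are represented by \(^*\)-homomorphisms
  \(\Sigma\to A^+\otimes\Kk\), and \(\K_0(A^+)\) is generated by
  projections.  Placing these in orthogonal corners, we get \(f\colon
  P\to A^+\otimes\Kk\) that is onto on \(\K\)-theory.  If \(\K_*(A)\)
  is free, then \(\K_0(A^+)\) has a basis consisting of classes of
  projections, and we may make~\(f\) bijective on \(\K\)-theory.
  Then~\(f\) is a \(\KK\)-equivalence by the UCT, so that \(A^+\)
  and~\(A\) belong to~\(\mathcal G\).  In general, the mapping
  cone~\(C_f\) satisfies the UCT and has free \(\K\)-theory.  So
  \(C_f\in\mathcal G\), and hence \(A\in\mathcal G\).  If \(\K_*(A)\)
  is finitely generated, then finite sets \(I_0\) and~\(I_1\) suffice
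  in both steps.
\end{proof}

Let~\(B\) be a \(\sigma\)-unital \(\Cst\)-algebra.  The equivalence
relation on Kasparov cycles is generated by unitary equivalence,
operator homotopy and addition of degenerate cycles
\cite{Blackadar}*{Theorem 18.5.3}.  So~\(\ind\) gives a map
\[
\eta\colon\KK(A,B)\to\HH_0(A,B),
\]
which is natural in~\(A\).  The map~\eqref{eq:comparison} is
\(\beta\circ\eta\).

\begin{lemma}
  \label{lem:eta}
  The map~\(\eta\) is bijective for \(A=\C\) and \(A=\Sigma\).
\end{lemma}

\begin{proof}
  A class in \(\KK(\C,B)\) is given by a Fredholm operator on the
  standard Hilbert module.  By the construction of
  \eqref{eq:diagonal} and~\eqref{eq:point}, \(\eta\) maps it to its
  usual index in \(\K_0(B)\).  This settles the first case.

  A class in \(\KK(\Sigma,B)\cong\K_1(B)\) is given by a nondegenerate
  \(^*\)-homomorphism \(f\colon\Sigma\to\Cp(E)\) for a Hilbert
  module~\(E\).  The corresponding element of \(\K_1(B)\) is the image
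  under~\(f\) of a generator of \(\K_1(\Sigma)\).  The invertible
  element that defines \(\eta[f]\) is the backward shift
  on~\(E^\infty\).  It lifts to a constant path in \(\mathcal
  D(E^\infty)\).  So, up to sign, \(\eta[f]\) is the class of the
  idempotent \(1_E\in\mathcal C(E)\).  In~\(R(E)\), this is the path
  \(f(e_t)\) for any approximate unit~\((e_t)\) of~\(\Sigma\).  We
  let~\(e_t\) be~\(1\) on \([1/(3t),1-1/(3t)]\) and linear on the two
  remaining intervals.

  Extend~\(f\) to \(\Cont_0((0,1])\).  The boundary map
  \(\partial\colon\HH_0(\Sigma)\to\HH_1(\C)\) of the cone extension is
  an isomorphism.  By~\eqref{eq:R_extension}, it maps \([f(e_t)]\) to
  the class of \(\exp(2\pi\mathrm if(e_t))\).  Write \(\exp(2\pi\mathrm
  ie_t)=1+a_t+b_t\), where~\(a_t\) is supported near~\(0\) and~\(b_t\)
  near~\(1\).  For \(g\in\Cont_0((0,1])\), we have \(ga_t\to0\) and
  \(gb_t-g(1)b_t\to0\).  So we may drop \(f(a_t)\), and
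  \(\iota=\pi=1\) transfers the algebra generated by \(f(b_t)\)
  to~\(E\) with the action \(g\mapsto g(1)\).  Thus \(\partial\eta[f]\)
  is, up to sign, the class of \(1+f(b_t)\) in \(\K_1(\aK(E))\).

  Null paths form a contractible ideal, so evaluation at \(t=1\) gives
  a map \(\K_*(\aK(E))\to\K_*(\Cp(E))\).  In the limit, it is left
  inverse, hence inverse, to the isomorphism~\eqref{eq:diagonal}.
  Since \(1+b_1\) generates \(\K_1(\Sigma)\), we see that
  \(\partial\eta\) is the isomorphism \(\KK(\Sigma,B)\cong\K_1(B)\) up
  to sign.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:main}}]
  Let \(D=\C\) or \(D=\Sigma\).  The composite
  \[
  \KK(D\otimes c_0,B)\xrightarrow{\eta}\HH_0(D\otimes c_0,B)
  \to\prod_n\HH_0(D,B)
  \]
  is bijective by Lemma~\ref{lem:eta} and the countable additivity
  of~\(\KK\).  The second map is injective by
  Proposition~\ref{pro:c0} and the suspension isomorphism.  So~\(\eta\)
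  is bijective for \(c_0\) and \(\Sigma c_0\).  By
  Lemma~\ref{lem:bootstrap}, it is bijective for~\(A\).

  The same holds with \(B[0,1]\) instead of~\(B\).  So each element of
  \(\HH_0(A,B[0,1])\) comes from a homotopy of Kasparov cycles.  Its
  images under \(\ev_0\) and~\(\ev_1\) come from the two ends of this
  homotopy, so they are equal.  Now~\(\beta\) is bijective by
  Lemma~\ref{lem:beta}, and so is \(\beta\circ\eta\).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:UCT}}]
  The map \(\HH_*(\cdot,B[0,1])\to\HH_*(\cdot,B)\) induced by~\(\ev_s\)
  is bijective for~\(\C\) by~\eqref{eq:point}.  It commutes with
  boundary maps, so it is bijective for~\(\Sigma\) as well.  By
  Lemma~\ref{lem:bootstrap}, it is bijective on \(\HH_0(A,B[0,1])\).
  Its inverse is induced by the inclusion of constant functions, and
  hence is independent of~\(s\).  So Lemma~\ref{lem:beta} gives a
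  natural isomorphism \(\KKb(A,B)\cong\HH_0(A,B)\).  This implies
  stability, Bott periodicity and the six-term sequences.

  For any separable nuclear~\(D\), we may pull back classes along
  projections in \(D^+\otimes\Kk\) and along \(^*\)-homomorphisms
  \(\Sigma\to D\otimes\Kk\).  Together with~\eqref{eq:point} and the
  splitting \(\HH_*(D^+)\cong\HH_*(D)\oplus\HH_*(\C)\), this gives a
  natural map
  \[
  \gamma\colon\HH_j(D,B)\to\Hom\bigl(\K_*(D),\K_{*+j}(B)\bigr).
  \]
  It is bijective for \(\C\) and~\(\Sigma\).  If~\(D\) satisfies the
  UCT and has free, finitely generated \(\K\)-theory, then the proof of
  Lemma~\ref{lem:bootstrap} gives a \(^*\)-homomorphism
  \(\C^a\oplus\Sigma^{\oplus b}\to D^+\otimes\Kk\) that is a
  \(\KK\)-equivalence.  So~\(\gamma\) is bijective for~\(D\) by
  Lemma~\ref{lem:equivalence}.

  Now take \(f\colon P\to A^+\otimes\Kk\) as in that proof, with finite
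  index sets.  Then
  \[
  0\to\K_*(C_f)\to\K_*(P)\to\K_*(A^+)\to0
  \]
  is a free resolution, and~\(\gamma\) is bijective for \(P\)
  and~\(C_f\).  Hence the kernel and cokernel of
  \(\HH_j(P)\to\HH_j(C_f)\) are \(\Hom(\K_*(A^+),\K_{*+j}(B))\) and
  \(\Ext(\K_*(A^+),\K_{*+j}(B))\).  The six-term sequence of the
  mapping cone gives the desired exact sequence for~\(A^+\).  Removing
  the direct summand that comes from~\(\C\) gives it for~\(A\).
\end{proof}

\end{document}
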